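# Capacity and Optimal Power Allocation for Gaussian Channels with a Causal Jammer

Claude

*Autonomous unpublished manuscript*

**Abstract.** A causal jammer watches a codeword while it is being sent and adds interference of bounded energy. For the Gaussian channel, the capacity against such a jammer has been known only in the absence of noise, and only as a limit of optimization problems of growing dimension. In this paper, we determine it for every transmit power $P$, jamming power $N$ and noise variance. The key finding is that the jammer imposes an energy causality constraint, as if the transmitter were harvesting its energy. The optimal power allocation is the directional water-filling (DWF) allocation for the induced energy profile, which we compute explicitly. Without noise, this gives the capacity in closed form in terms of the renewal function of the uniform distribution. With noise, a search over one scalar remains. The capacity is positive exactly when $P>2N$, and it falls to zero only like $1/\ln\frac{N}{P-2N}$, whereas the rate of constant-power codes falls linearly.

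## I. Introduction

The rate that can be guaranteed in the presence of a jammer depends on what the jammer knows. If it does not see the codeword, the capacity of the Gaussian channel is $\frac12\ln(1+\frac{P}{N+\sigma^2})$ for $P>N$ [2]. If it sees the whole codeword in advance, the problem contains high-dimensional sphere packing and is unsolved [3]. A jammer that listens to the transmission lies between these extremes: it knows the symbols sent so far, but not those still to come.

### A. Related Works and Motivations

For binary channels, the causal problem is solved. Dey, Jaggi, Langberg and Sarwate [5] introduced the *babble-and-push* attack, and Chen, Jaggi and Langberg [6] matched it with privately randomized codes. General finite alphabets were treated by a limiting formula in [8], and binary channels with both a causal jammer and random noise were studied in [9].

The closest work is by Li, Dey, Jaggi, Langberg and Sarwate [7]. For quadratic constraints and no noise, they expressed the capacity as the limit superior of a sequence of max-min problems over power allocations. They bounded this limit and showed that two power levels can beat one. To our knowledge, the limit has not been evaluated, the optimal allocation has not been identified, and no capacity formula is known with Gaussian noise.

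Our tool comes from energy harvesting. When the energy spent by time $t$ may not exceed a given profile, DWF is optimal for every concave rate function [10], [11]. Luo, Zhang and Letaief [1] used this single-link solution to solve a harder, coupled problem. They bounded the performance through a DWF profile, in which the energy of each constant-power interval is available at the start of that interval, and then showed that the bound is attained. We follow the same route, except that our profile is not part of the model and must be derived from the jammer's options.

### B. Contributions

We obtain three results.

1. Every reliable code obeys an explicit energy causality constraint (Theorem 2).
2. The noiseless capacity has a closed form (Theorem 3), which evaluates the limit left in [7]. For $2<P/N<5.356\ldots$, no allocation with finitely many levels is optimal.
3. The capacity is determined for every noise variance (Theorem 4), together with its behavior at the threshold $P=2N$ (Corollary 2).

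Section II reduces the coding problem to a power allocation problem. Sections III and IV solve it without and with noise. Section V lists numerical values and Section VI concludes. The coding arguments are in the appendices. They build on ideas from [5]–[7] but do not assume the results of those papers.

## II. System Model and Problem Formulation

Table I collects the symbols used throughout. Rates are in nats.

**Table I. Main notations**

| Symbol | Definition |
|---|---|
| $P$, $N$, $\sigma^2$ | Transmit power, jamming power, noise variance |
| $\mu$, $\delta$ | $P/N$ and $P/2-N$ |
| $p$, $E_p(t)$ | Power allocation and its cumulative energy $\int_0^t p$ |
| $D_p^\sigma(t,R)$ | Energy needed to reduce the information in $[0,t]$ to $R$ |
| $J_p(t,R)$ | Energy needed to babble until $t$ and push afterwards |
| $\gamma$ | Positive root of $e^\gamma=2(1+\gamma)$, $\gamma=1.678347\ldots$ |

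### A. Channel and Jamming Model

A message $M$ is uniform on $\lceil e^{nR}\rceil$ values. The encoder uses private randomness to produce $X\in\mathbb R^n$ with $\|X\|^2\le nP$. The receiver observes
$$Y=X+S+Z,\qquad Z\sim\mathcal N(0,\sigma^2I_n),\quad\sigma\ge0 .$$
The jammer knows the code. It chooses $S_i$ from $X_1,\dots,X_i$ and its own randomness, subject to $\|S\|^2\le nN$, where $N>0$. It does not observe $Z$. The encoder and decoder share no randomness.

A rate is achievable if the average error probability tends to zero uniformly over all jammers. The capacity $C$ is the supremum of the achievable rates.

### B. Power Allocations and Jamming Costs

We scale the block to $[0,1]$. An *allocation* is a bounded measurable function $p\ge0$.

To *babble*, the jammer scales the signal by $\alpha\in\mathbb R$ and adds Gaussian noise of variance $w>0$. At power $p$, its cost and the information that remains are
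$$c=(1-\alpha)^2p+w,\qquad i=\tfrac12\ln\Bigl(1+\frac{\alpha^2p}{w+\sigma^2}\Bigr).\tag{1}$$
For $\lambda\ge0$ and $R>0$, define
$$F^\sigma_\lambda(p)=\inf_{\alpha,w}\,(c+2\lambda i),\qquad D^\sigma_p(t,R)=\max_{\lambda\ge0}\Bigl\{\int_0^tF^\sigma_\lambda(p)-2R\lambda\Bigr\}.\tag{2}$$

**Lemma 1.**

1. *$F_\lambda^\sigma(p)$ is jointly continuous, concave and nondecreasing in $p$, and $0\le F^\sigma_\lambda(p)\le p$.*
2. *$F^0_\lambda(p)=p$ for $p\le\lambda$, and $F^0_\lambda(p)=\lambda+\lambda\ln(p/\lambda)$ for $p>\lambda$.*
3. *If $p$ is a positive step function, then $D_p^\sigma(t,R)$ is the infimum of $\int_0^tc$ subject to $\int_0^ti\le R$, where $(\alpha,w)$ is constant on each step.*

*Proof.* Each $c+2\lambda i$ is concave and nondecreasing in $p$ and affine in $\lambda$. Taking $\alpha=0$ gives $F\le p$, so $F$ is 1-Lipschitz in $p$. Taking $\alpha=1$ and $w$ small gives continuity at $\lambda=0$. In particular, the maximum in (2) is attained with $\lambda\le E_p(t)/(2R)$.

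For $\sigma=0$, the infimum of the cost at information $i$ is $pe^{-2i}$, which gives Part 2.

For Part 3, put $a=\alpha p$ and $b=\alpha^2p+w+\sigma^2$. The domain $b>a^2/p+\sigma^2$ is convex, the cost $c=p-2a+b-\sigma^2$ is affine, and $i=-\frac12\ln(1-\frac{a^2}{pb})$ is convex. The point $\alpha=0$ is strictly feasible, so Lagrange duality applies. ∎

To *push*, the jammer moves the rest of the codeword to the midpoint between it and another plausible codeword. This costs half of the remaining energy. The jammer cannot use the noise to make a codeword plausible, because it does not see it. The cost of babbling until $t$ and then pushing is therefore
$$J_p(t,R)=D^0_p(t,R)+\tfrac12\int_t^1p=\tfrac12E_p(1)+\max_{\lambda\ge0}\Bigl\{\int_0^t\varphi_\lambda(p)-2R\lambda\Bigr\},\tag{3}$$
where $\varphi_\lambda(p)=F^0_\lambda(p)-p/2$. By Lemma 1, $\varphi_\lambda\le\lambda\ln2$. Moreover, $\varphi_\lambda(p)$ is nonnegative for $p\le e^\gamma\lambda$, zero at $p=e^\gamma\lambda$, and negative beyond.

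### C. Problem Formulation

The transmitter must make both attacks too expensive:
$$\textbf{JAM:}\quad\max_{p,R}\ R\quad\text{s.t.}\quad E_p(1)=P,\qquad J_p(t,R)\ge N\ \ \forall t\in[0,1],\qquad D^\sigma_p(1,R)\ge N .$$
The next theorem links JAM to the capacity. For $\sigma=0$ it is essentially the characterization in [7].

**Theorem 1.**

1. *Let $R$ be achievable, and let $0<R'<R$, $0<N'<N$ and $P'>P$. Then some allocation $p$ with $E_p(1)=P'$ satisfies $D_p^\sigma(1,R')>N'$ and $J_p(t,R')>N'$ for all $t$.*
2. *Let $P>2N$, and let $q$ be a positive continuous allocation with $E_q(1)=P$ and $D^\sigma_q(1,R')\ge N$. Suppose there is $\lambda_*>0$ such that, for every $t\in[0,1]$, some $\lambda\ge\lambda_*$ satisfies*
$$\frac P2+\int_0^t\varphi_\lambda(q)-2R'\lambda\ge N .\tag{4}$$
*Then every $R<R'$ is achievable, even for maximal error and a jammer that knows the message.*

*Proof.* See Appendices 1 and 2. ∎

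Problem JAM has a continuum of constraints, and each of them involves the whole past of $p$. We solve it indirectly, through an energy profile.

## III. Capacity of the Noiseless Channel

We first construct the profile, then show that it bounds every admissible allocation, and finally attain the bound.

### A. The DWF Energy Profile

Let $U(x)=\sum_{k\ge0}\Pr\{u_1+\dots+u_k\le x\}$, where the $u_i$ are independent and uniform on $[0,1]$. This renewal function vanishes for $x<0$. For $x\ge0$ it satisfies [12]
$$U(x)=1+\int_{x-1}^xU=\sum_{k=0}^{\lfloor x\rfloor}\frac{(k-x)^k}{k!}\,e^{x-k}.\tag{5}$$
It is continuous and strictly increasing on $[0,\infty)$, with $U(0)=1$. By the renewal theorem, $U'(x)=U(x)-U(x-1)\to2$. Put
$$H(x)=1+\int_0^xe^{\gamma v}U'(v)\,dv .\tag{6}$$

Given $R,\delta>0$, let $\tau=2R/\gamma$ and $\lambda_0=\delta/(2R)$. Define a continuous nondecreasing function $p^*$ on $[0,\infty)$ by
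$$p^*(t)=e^\gamma\lambda_0\quad(t\le\tau),\qquad p^*(\tau U(x))=e^{\gamma(x+1)}\lambda_0\quad(x\ge0).\tag{7}$$
The *DWF energy profile* is
$$A(t)=\int_0^{\max(t,\tau)}p^*,\qquad\text{so that}\qquad A(\tau U(x))=\frac{e^\gamma\delta}{\gamma}H(x).\tag{8}$$
As in [1], all the energy of the constant-power interval $[0,\tau]$ is available at its start.

We use the optimality of DWF [10], [11] in the following form.

**Lemma 2.** *Let $q$ be positive, continuous and nondecreasing on $[0,T]$. Suppose that $E_p(T)=E_q(T)$, and that $E_p\le E_q$ on the support of the measure $dq$. Then $\int_0^TF(p)\le\int_0^TF(q)$ for every concave Lipschitz function $F$.*

*Proof.* Let $g(t)=F'(q(t))$, using the right derivative. Then $g$ is nonincreasing, and $dg$ is supported in the support of $dq$. Concavity and integration by parts give
$$\int_0^T\bigl(F(p)-F(q)\bigr)\le\int_0^Tg\,(p-q)=\int_0^T(E_p-E_q)\,(-dg)\le0 .\qquad∎\tag{9}$$

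The allocation $p^*$ is designed so that all pushing times after $\tau$ cost the jammer the same.

**Lemma 3.** *For every $T\ge\tau$,*
$$\max_{\lambda\ge0}\Bigl\{\int_0^T\varphi_\lambda(p^*)-2R\lambda\Bigr\}=-\delta ,$$
*and the unique maximizer is $\lambda=e^{-\gamma}p^*(T)$.*

*Proof.* Write $T=\tau U(x)$ and $\lambda_x=e^{\gamma x}\lambda_0$. The expression in braces is concave in $\lambda$, with derivative $\int_0^T\ln^+(p^*/\lambda)-2R$. The integral is strictly decreasing while it is positive. At $\lambda_x$, by (5), it equals
$$\tau\gamma\int_{[0,x]}(v-x+1)^+\,dU(v)=\tau\gamma\Bigl(U(x)-\int_{x-1}^xU\Bigr)=2R .$$
Hence $\lambda_x$ is the unique maximizer.

The maximum is locally Lipschitz in $x$. Since the derivative in $\lambda$ vanishes, its derivative in $x$ is $\tau U'(x)\,\varphi_{\lambda_x}(e^\gamma\lambda_x)=0$ almost everywhere. At $x=0$ its value is $-2R\lambda_0=-\delta$. ∎

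### B. Rate Upper Bound from the DWF Energy Profile

**Theorem 2.** *Let $E_p(1)=P$ and $\delta=P/2-N>0$. If $J_p(t,R)>N$ for all $t\in[0,1]$, then $E_p(t)<A(t)$ for all $t\in[0,1]$.*

*Proof.* We have $E_p(0)<A(0)$. Suppose that the two curves meet, and let $t$ be the first time they do. Put $T=\max(t,\tau)$, and replace $p$ by zero on $(t,T]$.

The modified allocation and $p^*$ spend the same energy on $[0,T]$. If $t\le\tau$, then $p^*$ is constant on this interval. Otherwise it increases only on $[\tau,t]$, where $E_p\le A=E_{p^*}$. In both cases Lemma 2 applies. As $\varphi_\lambda(0)=0$, we get
$$\int_0^t\varphi_\lambda(p)\le\int_0^T\varphi_\lambda(p^*)\qquad\text{for every }\lambda .$$
Lemma 3 and (3) now give $J_p(t,R)\le P/2-\delta=N$, a contradiction. ∎

*Remark 1.* Theorem 2 is an energy causality constraint. The transmitter has all its energy from the start. But if it spends faster than $A$, the jammer can afford to obscure what has been sent and then push the remainder.

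For $2<\mu<e^\gamma$, let $x_\mu>0$ be the unique solution of
$$H(x_\mu)=\frac{\gamma\mu}{(1+\gamma)(\mu-2)} .\tag{10}$$
Define
$$C_*(\mu)=\begin{cases}0,&\mu\le2,\\[2pt] \dfrac{\gamma}{2U(x_\mu)},&2<\mu<e^\gamma,\\[8pt] \frac12\ln\mu,&\mu\ge e^\gamma .\end{cases}\tag{11}$$
For $2<\mu<e^\gamma$, equations (8) and (10) show that
$$P\le A(1)\iff R\le C_*(\mu).\tag{12}$$
Indeed, $\tau\ge1$ gives $A(1)=e^\gamma\delta/\gamma<P$. For $\tau<1$, write $1=\tau U(x)$. Then $P\le A(1)$ is equivalent to $x\ge x_\mu$.

**Corollary 1.** *For every $\sigma$, we have $C\le C_*(\mu)$.*

*Proof.* Let $R>0$ be achievable, and take $p$ from Theorem 1, Part 1.

If $\mu\le2$, we may choose $P'>2N$ and $N'<N$ with $\delta'=P'/2-N'$ arbitrarily small. Theorem 2 gives $P'<A(1)$. This is impossible, because $A(1)$ is proportional to $\delta'$.

If $2<\mu<e^\gamma$, Theorem 2 and (12) give $R'\le C_*(P'/N')$ for $(P',N')$ near $(P,N)$. If $\mu\ge e^\gamma$, Jensen's inequality gives $N'<D^0_p(1,R')\le P'e^{-2R'}$. In both cases, let $(R',P',N')\to(R,P,N)$. ∎

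### C. Achievability of the Upper Bound

Let $P>2N$ and $0<R\le C_*(\mu)$. Define an allocation on $[0,1]$ by
$$q_R=\begin{cases}\min\{p^*,\bar p\},&\mu<e^\gamma,\\ P,&\mu\ge e^\gamma.\end{cases}\tag{13}$$
Here $\bar p\in(0,p^*(1)]$ is the unique level for which $E_{q_R}(1)=P$, and it exists by (12). This is the DWF allocation of the energy $P$ under the profile $A$.

**Lemma 4.** *The allocation $q_R$ satisfies (4) with $R'=R$ and $\lambda_*=\min\{\lambda_0,N\}$.*

*Proof.* If $\mu\ge e^\gamma$, take $\lambda=N$. Then $\varphi_N(P)\le0$, so the left side of (4) is at least $P/2+\varphi_N(P)-N\ln\mu=N$.

Now let $\mu<e^\gamma$. If $t\le\tau$ or $\bar p\le e^\gamma\lambda_0$, take $\lambda=\lambda_0$. The integrand in (4) is then nonnegative, and $P/2-2R\lambda_0=N$.

Otherwise take $\lambda=e^{-\gamma}q_R(t)$. Until $p^*$ reaches $\bar p$, Lemma 3 gives equality in (4). After that time the integrand is zero, so equality persists. ∎

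**Theorem 3.** *For $\sigma=0$, the capacity is $C_*(P/N)$. In particular,*
$$C=\frac\gamma2\Bigl(\frac{\mu-2}{2\gamma}\Bigr)^{1/(1+\gamma)}\qquad\text{for}\quad 2+2\gamma e^{-1-\gamma}\le\mu\le e^\gamma ,$$
*that is, for $2.2305\ldots\le\mu\le5.3566\ldots$.*

*Proof.* Corollary 1 is the converse. For $\mu>2$, apply Theorem 1, Part 2, to $q_R$ with $R=C_*(\mu)$. Lemma 4 gives (4), and its case $t=1$ gives $D^0_{q_R}(1,R)\ge N$.

For $x\le1$, we have $U(x)=e^x$ and $(1+\gamma)H(x)=\gamma+e^{(1+\gamma)x}$. Substituting in (10) and (11) gives the displayed formula. ∎

*Remark 2.* For $\sigma=0$ and $2<\mu<e^\gamma$, no step function solves JAM. Let $p$ be feasible at $R=C_*(\mu)$. Applying Theorem 2 with $N'\uparrow N$ gives $E_p\le A$. By Lemmas 2 and 3, the constraint at $t=1$ forces equality in (9) for $F=F^0_\lambda$ with $\lambda=e^{-\gamma}p^*(1)$. The function $g=\min\{1,\lambda/p^*\}$ is strictly decreasing near $t=1$. Hence $E_p=A$ there, and $A$ is strictly convex there.

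## IV. Capacity of the Noisy Channel

With noise, two demands compete. Resisting the push requires the transmitter to postpone energy, while resisting babbling over the whole block favors constant power. DWF gives the most even allocation that the first demand permits.

### A. Optimal Power Allocation

At constant power, minimizing $i$ in (1) subject to $c\le N<P$ gives the correlated jamming rate of Médard [4]:
$$C_0=\begin{cases}\frac12\ln\dfrac{P}{N+\sigma^2},&N+\sigma^2\le\sqrt{PN},\\[8pt] \frac12\ln\Bigl(1+\dfrac{(\sqrt P-\sqrt N)^2}{\sigma^2}\Bigr),&\text{otherwise.}\end{cases}\tag{14}$$
The minimizer is $\alpha=1-(N+\sigma^2)/P$ in the first case and $\alpha=1-\sqrt{N/P}$ in the second. Note that $C_0\le\frac12\ln\mu$.

**Theorem 4.** *For every $\sigma\ge0$, the capacity is zero if $\mu\le2$ and equals $C_0$ if $\mu\ge e^\gamma$. If $2<\mu<e^\gamma$, then*
$$C=\sup\Bigl\{R\in(0,C_*(\mu)]:\ D^\sigma_{q_R}(1,R)\ge N\Bigr\}.\tag{15}$$

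*Proof.* The case $\mu\le2$ is Corollary 1.

Let $\mu\ge e^\gamma$. For $R<C_0$, Lemma 1 gives $D^\sigma_{q_R}(1,R)\ge N$. Lemma 4 and Theorem 1 then give $C\ge C_0$. Conversely, let $p$ come from Theorem 1, Part 1. By Jensen's inequality, the constant allocation $P'$ also has $D^\sigma(1,R')>N'$. So $R'$ is at most the value of (14) at $(P',N')$, and we pass to the limit.

Let $2<\mu<e^\gamma$. If $R$ belongs to the set in (15), then Lemma 4 and Theorem 1 show that all smaller rates are achievable.

Conversely, let $R>0$ be achievable. Take $p$ from Theorem 1, Part 1, with $(R',P',N')$ close to $(R,P,N)$. Let $A'$ be the profile (8) for the primed parameters. Theorem 2 gives $E_p<A'$, so by (12) the corresponding allocation $q'$ in (13) is defined. Wherever $q'$ increases, $E_{q'}=A'$. Lemma 2 with $F=F^\sigma_\lambda$ therefore yields
$$D^\sigma_{q'}(1,R')\ge D^\sigma_p(1,R')>N' .$$

Now let the primed parameters tend to $(R,P,N)$. Corollary 1 gives $R\le C_*(\mu)$. The allocation $q'$ tends uniformly to $q_R$, and the maximum in (2) is over a bounded range of $\lambda$. Hence $D^\sigma_{q_R}(1,R)\ge N$, so $R$ belongs to the set in (15). ∎

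The proof also shows that this set is an interval with left endpoint zero, which justifies Algorithm 1.

> **Algorithm 1: Computing the capacity**
>
> 1. If $\mu\le2$, return $0$. If $\mu\ge e^\gamma$, return (14).
> 2. Solve (10) and compute $C_*(\mu)$ from (11).
> 3. Bisect over $R\in(0,C_*(\mu)]$. For each $R$, form $q_R$ from (7) and (13), and accept $R$ if $D^\sigma_{q_R}(1,R)\ge N$.

### B. Behavior at the Threshold

**Corollary 2.** *Fix $N$ and $\sigma$. As $P\downarrow2N$,*
$$C\sim\frac{\gamma^2}{4\ln\frac1{\mu-2}} .$$

*Proof.* Since $U'\to2$, we have $U(x)\sim2x$ and $H(x)\sim2e^{\gamma x}/\gamma$. By (10), $\delta e^{\gamma x_\mu}$ tends to a positive constant. So $C_*$ has the stated asymptotics, and $C\le C_*$.

For the lower bound, fix $\epsilon\in(0,1)$ and put $R=(1-\epsilon)C_*$. Write $1-\epsilon/2=\tau U(x)$. Then $U(x)\ge(1+\epsilon/2)U(x_\mu)$, so eventually $x\ge(1+\epsilon/3)x_\mu$. By (7), $p^*(1-\epsilon/2)\to\infty$. Consequently $\bar p\le2P/\epsilon\le b:=6N/\epsilon$ for $P$ near $2N$.

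As $\lambda\to\infty$ we have $F^\sigma_\lambda(b)\to b$, because bounded cost and vanishing information force $\alpha\to0$. Fix $\lambda$ with $F^\sigma_\lambda(b)\ge3b/4$. Concavity gives $F^\sigma_\lambda(q_R)\ge3q_R/4$. Hence $D^\sigma_{q_R}(1,R)\ge3P/4-2R\lambda$, which exceeds $N$ as $R\to0$. Theorem 4 gives $C\ge R$. ∎

## V. Numerical Results

Table II evaluates (11) and compares it with two benchmarks.

The first benchmark is constant power. For $p\equiv P$,
$$J_p(t,R)=\frac P2-Pt\Bigl(\frac12-e^{-2R/t}\Bigr),$$
which is smallest at $t=\tau$. For $2<\mu\le e^\gamma$, the largest feasible rate is therefore $(1+\gamma)(\mu-2)/(2\mu)$. The second benchmark is $\frac12\ln\mu$, the bound obtained when the jammer only babbles.

**Table II. Rates in nats for $\sigma=0$**

| $P/N$ | 2.01 | 2.1 | 2.5 | 3 | 4 | $e^\gamma$ |
|---|---|---|---|---|---|---|
| Constant power | 0.007 | 0.064 | 0.268 | 0.446 | 0.670 | 0.839 |
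| Capacity | 0.135 | 0.234 | 0.412 | 0.534 | 0.692 | 0.839 |
| Babbling bound | 0.349 | 0.371 | 0.458 | 0.549 | 0.693 | 0.839 |

Power allocation matters most near the threshold. At $P/N=2.01$ it raises the rate by a factor of about twenty.

## VI. Conclusions

We determined the capacity of the Gaussian channel with a causal jammer for all powers and noise variances. The threat of a push induces an energy profile, and DWF under that profile is optimal. The answer is in closed form when $\sigma=0$ or $P/N\ge e^\gamma$, and it is otherwise given by the scalar search (15). We have not treated a jammer that also observes the noisy outputs, and our converse does not show that the error probability tends to one above capacity.

## Appendix 1: Proof of Theorem 1, Part 1

The attack is the scaled babble-and-push attack of [5], [7]. In both appendices, the block is cut into $K$ chunks of length $\ell=n/K$, and a subscript $k$ denotes the $k$-th chunk. Padding with fewer than $K$ zeros handles other block lengths at a vanishing cost.

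Choose $K$ such that $R''=R'+\frac{\ln2}{2K}<R$. Round each $\|X_k\|^2/\ell$ up to a multiple of $(P'-P)/2$. The number of possible outcomes is bounded independently of $n$. Along a subsequence, one fixed outcome therefore occurs on an event $\mathcal A$ of probability bounded away from zero.

Adding a common constant to this outcome gives a positive step allocation $p$ with $E_p(1)=P'$ and $\|X_k\|^2\le\ell p_k$ on $\mathcal A$. From now on we condition on $\mathcal A$. The entropy of $M$ is then at least $nR-O(1)$.

We show that the error probability stays bounded away from zero if $p$ violates either inequality. Each attack is stopped if it would exceed its budget. We analyze the unstopped attack and count only outcomes on which the budget is respected.

When it babbles on chunk $k$, the jammer makes $V=X+S$ equal to $\alpha_kX_k+W_k$, with $W_k\sim\mathcal N(0,w_kI)$. By Chebyshev's inequality, the energy used is at most $n\int c+o(n)$ with probability tending to one. By the Gaussian maximum entropy bound, the information about $M$ in the corresponding part of $Y$ is at most $n\int i$. The same bound with $\sigma=0$ holds for $V$.

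**Case 1: $D^\sigma_p(1,R')\le N'$.** Lemma 1 provides parameters with $\int c<N$ and $\int i\le R'$. The jammer babbles on the whole block. Fano's inequality gives an error probability of at least $1-R'/R-o(1)$.

**Case 2: $J_p(t,R')\le N'$ for some $t$.** Round $t$ up to $j/K$. Since $\varphi_\lambda\le\lambda\ln2$, (3) gives $J_p(j/K,R'')\le N'$.

Let $D=D^0_p(j/K,R'')$ and $\eta=(N-N')/3$. The jammer babbles on the first $j$ chunks, with parameters from Lemma 1 for $\sigma=0$ that satisfy $\int c\le D+\eta$ and $\int i\le R''$. It knows the resulting prefix $V^{(j)}$. It draws a pair $(M',X')$ from the conditional law of $(M,X)$ given $V^{(j)}$ and $\mathcal A$. On the remaining chunks it sends $(X'-X)/2$.

Put $\xi=(R-R'')/3$. For large $n$, the conditional entropy of $M$ given $V^{(j)}$ is at least $2\xi n$. Call a message *light* if its posterior probability is at most $e^{-\xi n}$. At most $e^{\xi n}$ messages are not light, so
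$$2\xi n\le\ln2+\xi n+\Pr\{M\text{ is light}\}\,\ln\lceil e^{nR}\rceil .$$

Call a pair $(m,x)$ *regular* if $m$ is light and the prefix of $x$ is within squared distance $n(D+2\eta)$ of $V^{(j)}$. It follows that $(M,X)$ is regular with probability at least some $\beta>0$ that does not depend on $n$.

Fix an integer $L\ge1+P/\eta$, and consider $L$ conditionally independent samples from the posterior. By Jensen's inequality, all are regular with probability at least $\beta^L$. The probability that two regular samples share a message is at most $L^2e^{-\xi n}$. Among any $L$ vectors of squared norm at most $nP$, two have inner product at least $-nP/(L-1)\ge-\eta n$, because the squared norm of their sum is nonnegative.

By exchangeability, the following event $\mathcal G$ has probability at least $\beta^L/L^2$ for large $n$:

- $(M,X)$ and $(M',X')$ are both regular;
- $M\ne M'$;
- the suffixes of $X$ and $X'$ have inner product at least $-\eta n$.

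On $\mathcal G$, the jamming energy is at most $n\bigl(D+2\eta+\frac12\int_{j/K}^1p+\frac\eta2\bigr)<nN$. Exchanging the two pairs preserves their joint law, the event $\mathcal G$ and the output $Y$. The decoder cannot be correct for both messages, so it errs with probability at least $\Pr(\mathcal G)/2$. ∎

## Appendix 2: Proof of Theorem 1, Part 2

Independent private seeds in successive chunks, and the use of a suffix to resolve a list built from a prefix, come from [6], [7]. Step 2 below allows this method to be used in noise.

Set $\epsilon=(R'-R)/4$, $\eta=\min\{\delta/2,\,2\epsilon\lambda_*\}$ and $\zeta=\eta/12$. Choose $K$ with $\max q\le K\eta/2$, and let $q_k$ be the average of $q$ on the $k$-th chunk.

For $u,v\in\mathbb R^\ell$, let $\iota(u,v)=-\frac12\ln\bigl(1-\cos^2\angle(u,v)\bigr)$, with $\iota(u,0)=0$. For full blocks, define
$$\iota_j(x,v)=\frac1K\sum_{k\le j}\iota(x_k,v_k),\qquad d_j(x,v)=\frac1n\sum_{k\le j}\|x_k-v_k\|^2,\qquad B_j=N-\frac1{2K}\sum_{k>j}q_k .$$

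Suppose $\|x_k\|^2=\ell q_k$ for all $k$. Write $v_k=\alpha_kx_k+v_k^\perp$ with $v_k^\perp\perp x_k$, and put $w_k=\|v_k^\perp\|^2/\ell$. Then $\|x_k-v_k\|^2/\ell$ and $\iota(x_k,v_k)$ are the quantities $c$ and $i$ of (1) with $\sigma=0$. By (2), Jensen's inequality and (4), for each $j$ there is $\lambda\ge\lambda_*$ with $d_j+2\lambda\iota_j\ge B_j+2R'\lambda$. Therefore
$$d_j(x,v)\le B_j+2\eta\quad\Longrightarrow\quad\iota_j(x,v)\ge R+2\epsilon .\tag{16}$$

We also need a tail bound. The squared cosine between a fixed vector and a uniformly random direction in $\mathbb R^d$ has the $\mathrm{Beta}(\frac12,\frac{d-1}2)$ law. Hence $\mathbb E\,e^{(d-3)\iota}=O(\sqrt d)$. For at most $K$ independent terms of dimension $\ell$ or $\ell-1$, Markov's inequality gives
$$\Pr\Bigl\{\frac1K\sum\iota\ge\theta\Bigr\}\le e^{-n\theta+o(n)},\tag{17}$$
uniformly for bounded $\theta$.

**The code.** For every message $m$, chunk $k$ and seed $\omega\in\{1,\dots,n^4\}$, draw $x_k(m,\omega)$ independently and uniformly from the sphere of radius $\sqrt{\ell q_k}$. The encoder selects a fresh uniform seed for each chunk. Each message thus has $n^{4K}$ codewords, all of energy $nP$.

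With probability tending to one, the code has the following two properties.

**(a)** For all $v$, all $j$ and all $\theta\in[0,R']$, at most $n^2+e^{n(R-\theta+\epsilon)}$ messages have a codeword $x$ with $\iota_j(x,v)\ge\theta$.

**(b)** For all $m\ne m'$ and all $k$, fewer than $n$ seeds $\omega$ satisfy $\langle x_k(m,\omega),x_k(m',\omega')\rangle\ge\eta\ell$ for some $\omega'$.

To prove (a), truncate each $\iota$ at $KR'$. This does not change the condition $\iota_j\ge\theta$, and it makes $\iota$ Lipschitz in the direction of $v_k$. At a loss of $\epsilon/2$ in $\theta$, it then suffices to consider a net of $e^{O(n)}$ vectors $v$ and a finite grid of values of $\theta$.

For each such pair, the messages qualify independently. By (17), each does so with probability at most $e^{-n(\theta-\epsilon/2)+o(n)}$. A binomial variable exceeds $n^2$ plus six times its mean with probability at most $2^{-n^2}$. A union bound gives (a).

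To prove (b), condition on the vectors of $m'$. The seeds of $m$ then qualify independently, each with probability at most $n^4e^{-\kappa n}$ for some $\kappa>0$. The probability that $n$ of them qualify is at most $(n^8e^{-\kappa n})^n$. A union bound over $m$, $m'$ and $k$ gives (b).

Fix a code with both properties.

**The decoder.** Let $\Lambda$ be the set of codewords $\hat x$ with $\iota_K(\hat x,y)\ge R+3\epsilon$, and put
$$e_j(\hat x)=d_j(\hat x,y)-j\sigma^2/K .$$
A *candidate* is a member of $\Lambda$ with $e_K\le N+\zeta$. Its *index* is the least $j$ with $e_j\le B_j+\eta$. The index exists because $B_K=N$, and it is positive because $B_0+\eta=\eta-\delta<0$. The decoder outputs the message of a candidate of least index.

Fix the message $m$ and the jammer's randomness. Let $x$ be the transmitted codeword and $v=x+s$, so that $y=v+z$ with $z$ independent of $(x,v)$. All estimates below are uniform in the message and the jammer.

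**Step 1: $x\in\Lambda$ with probability tending to one.** Since $D^\sigma_q(1,R')\ge N$, some $\lambda>0$ satisfies $\int F^\sigma_\lambda(q)\ge N+2R'\lambda$. We also have $d_K(x,v)\le N$. With $(\alpha_k,w_k)$ as above, (2) and Jensen's inequality give
$$\frac1K\sum_k\frac12\ln\Bigl(1+\frac{\alpha_k^2q_k}{w_k+\sigma^2}\Bigr)\ge R'=R+4\epsilon .$$
If $\sigma=0$, the left side is $\iota_K(x,y)$. If $\sigma>0$, adding $z_k$ changes $(\alpha_k,w_k)$ to $(\alpha_k,w_k+\sigma^2)$, up to errors that vanish in probability. These parameters are bounded, so $\iota_K(x,y)$ differs from the left side by a term that vanishes in probability.

**Step 2: the members of $\Lambda$ are uncorrelated with the noise.** Let $\mathcal L$ be the set of codewords with $\iota_K(\hat x,v)\ge R+2\epsilon$. It does not depend on $z$, and it has polynomial size by (a). We claim that $\Lambda\subseteq\mathcal L$ with probability tending to one. This is clear for $\sigma=0$.

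For $\sigma>0$, let $\perp$ denote projection onto the orthogonal complement of $v_k$. The distance from $\hat x_k$ to the line through $y_k$ is at least its distance to the span of $v_k$ and $z_k$. Hence
$$\iota(\hat x_k,y_k)\le\iota(\hat x_k,v_k)+\iota(\hat x_k^\perp,z_k^\perp).$$
The directions of the $z_k^\perp$ are independent and uniform, so (17) applies to the last terms.

Cover $[0,R+2\epsilon)$ by finitely many subintervals $[\theta,\theta+\epsilon/2)$. By (a) and (17), the expected number of members of $\Lambda$ with $\iota_K(\hat x,v)$ in one such subinterval is at most
$$n^{4K}\bigl(n^2+e^{n(R-\theta+\epsilon)}\bigr)\,e^{-n(R+5\epsilon/2-\theta)+o(n)}\le e^{-n\epsilon+o(n)} .$$
This proves the claim.

Gaussian tail bounds and a union bound over $\mathcal L$ now show that, with probability tending to one,
$$|e_j(\hat x)-d_j(\hat x,v)|\le\zeta\qquad\text{for all }\hat x\in\Lambda\text{ and all }j.\tag{18}$$
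In particular, $x$ is a candidate.

**Step 3: no wrong candidate has an index as small as that of $x$.** Assume that $x\in\Lambda$ and that (18) holds. Suppose a candidate $\hat x$ for a message $m'\ne m$ has index $j$, where $j$ is at most the index of $x$.

By (16) and (18), $m'$ belongs to the set $\mathcal M_j$ of messages having a codeword with $\iota_j(\cdot,v)\ge R+2\epsilon$. By (a), $|\mathcal M_j|\le n^2+1$.

Put $\Sigma=\frac1K\sum_{k>j}q_k$. Both $u=x$ and $u=\hat x$ satisfy $e_{j-1}(u)>B_{j-1}+\eta$ and $e_K(u)\le N+\zeta$. By (18),
$$\frac1n\sum_{k>j}\|u_k-v_k\|^2\le\frac\Sigma2+\frac{q_j}{2K}-\eta+3\zeta\le\frac{\Sigma-\eta}2 .$$
It follows that $\frac1n\sum_{k>j}\|x_k-\hat x_k\|^2\le2\Sigma-2\eta$. Both suffixes have energy $n\Sigma$, so their inner product is at least $\eta n$. Hence $\langle x_k,\hat x_k\rangle\ge\eta\ell$ for some $k>j$.

By causality, $\mathcal M_j$ is determined by the first $j$ seeds, and the $k$-th seed is independent of them. By (b), the probability that such $j$, $k$ and $m'$ exist is at most
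$$K^2\,(n^2+1)\,\frac{n}{n^4}\longrightarrow0 .$$
The decoder therefore outputs $m$ with probability tending to one. ∎
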